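\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\mor}{\mathrm{mor}}
\newcommand{\Q}{{\mathbb Q}}

\title[Artinian Partial Skew Groupoid Rings]{Artinian Partial Skew Groupoid Rings:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a unital partial action of a groupoid $G$ on a not necessarily associative ring $R$. Nystedt, \"Oinert and Pinedo proved that if $\alpha$ is global, or if $R$ is alternative, then $R \star_\alpha G$ is left (right) artinian exactly when $R$ is left (right) artinian and only finitely many of the ideals $R_g$ are non-zero. We give one short proof covering both cases. It uses no radicals and no structure theory, and it does not rely on the theorems of Connell and Park, which it reproves. The argument works whenever the identity elements of the ideals $R_g$ are central in $R$. An example shows that this hypothesis cannot be omitted.
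\end{abstract}

\maketitle

\pagestyle{headings}

\section{Introduction}

A theorem of I. G. Connell \cite{C} from 1963 says that a group ring over a non-zero unital associative ring is artinian on one side exactly when the coefficient ring is artinian on that side and the group is finite. The hard part is the finiteness of the group. Sixteen years later, J. K. Park allowed the group to act on the coefficients.

\begin{teo}[Park \cite{P}]\label{Park}
Let a group $G$ act by automorphisms on a non-zero unital associative ring $R$. The skew group ring is left (right) artinian precisely when $G$ is finite and $R$ is left (right) artinian.
\end{teo}

P. Nystedt, J. \"Oinert and H. Pinedo \cite{NOP} extended this to partial actions of groupoids on non-associative rings. They factor out the simplicial radical or the Zhevlakov radical, use the structure of the quotient to build an auxiliary groupoid that acts globally, pass to the centers of simple rings, and finally invoke Theorem \ref{Park}. Their result is applied and refined in \cite{BPP}. A counterpart for epsilon-strongly graded rings over torsion-free groups appears in \cite{L}. The purpose of this article is to prove the main theorems of \cite{NOP} directly from the definitions.

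We use the setting of \cite{NOP}, which builds on \cite{BP}. Rings need not be associative or unital. A \emph{right ideal} is an additive subgroup that is stable under right multiplications. A ring is \emph{right artinian} if every non-empty set of right ideals has a minimal member. The left-hand notions are symmetric, and \emph{ideal} means two-sided ideal. Write $(a,b,c) = (ab)c - a(bc)$. An element is \emph{central} if it commutes with all elements and every associator containing it vanishes. A ring is \emph{alternative} if $(a,a,b) = (a,b,b) = 0$ identically.

Let $G$ be a groupoid, with its objects $\ob(G)$ regarded as identity morphisms in $\mor(G)$. Write $d(g)$ and $c(g)$ for the domain and codomain of $g$, and put $G^2 = \{ (g,h) \mid d(g) = c(h) \}$. A \emph{partial action} $\alpha$ of $G$ on a ring $R$ consists of ideals $R_e$ of $R$, for $e \in \ob(G)$, ideals $R_g$ of $R_{c(g)}$, for $g \in \mor(G)$, and ring isomorphisms $\alpha_g : R_{g^{-1}} \to R_g$, subject to the following conditions:
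\begin{itemize}
\item[(P1)] $\alpha_e$ is the identity map of $R_e$, for $e \in \ob(G)$;
\item[(P2)] whenever $(g,h) \in G^2$ and $\alpha_g(\alpha_h(r))$ is defined, so is $\alpha_{gh}(r)$;
\item[(P3)] in that situation, $\alpha_g(\alpha_h(r)) = \alpha_{gh}(r)$;
\item[(P4)] $R = \bigoplus_{e \in \ob(G)} R_e$.
\end{itemize}
It follows that $\alpha_{g^{-1}} = \alpha_g^{-1}$ and that every $R_g$ is an ideal of $R$. The \emph{partial skew groupoid ring} $R \star_\alpha G$ is the additive group $\bigoplus_{g \in \mor(G)} R_g \delta_g$ with the product
\begin{equation}\label{product}
(\alpha_g(b) \delta_g)(t \delta_l) = \alpha_g(bt) \delta_{gl}
\qquad (b \in R_{g^{-1}},\ t \in R_l)
\end{equation}
for $(g,l) \in G^2$, and with product zero for all other pairs $(g,l)$. The action is \emph{global} if $\alpha_g \alpha_h = \alpha_{gh}$ as partial maps for all $(g,h) \in G^2$. It is \emph{unital} if every $R_g$ has an identity element $1_g$, where $1_g = 0$ if $R_g = \{0\}$. The main results of \cite{NOP} read as follows.

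\begin{teo}[{\cite[Theorem 1.2]{NOP}}]\label{Global}
Let $\alpha$ be a global unital action of a groupoid $G$ on a ring $R$. Then $R \star_\alpha G$ is left (right) artinian exactly when $R$ is left (right) artinian and $\{ g \in \mor(G) \mid R_g \neq \{0\} \}$ is finite.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3]{NOP}}]\label{Alternative}
The same equivalence holds for every unital partial action of a groupoid on an alternative ring.
\end{teo}

Call $\alpha$ \emph{centrally unital} if it is unital and each $1_g$ is central in $R$. This is automatic in both theorems, so they are special cases of the next one.

\begin{teo}\label{Main}
Let $\alpha$ be a centrally unital partial action of a groupoid $G$ on a ring $R$. Then $R \star_\alpha G$ is left (right) artinian exactly when $R$ is left (right) artinian and $\{ g \in \mor(G) \mid R_g \neq \{0\} \}$ is finite.
\end{teo}

The proof rests on two observations. First, the group action can be removed altogether. If infinitely many $R_g$ are non-zero, then some non-zero ideal of $R$ has an infinite stabilizer $H$. A minimal such ideal is a vector space over a prime field $K$, and the right ideals of the ordinary group algebra $K[H]$ then embed among those of $R \star_\alpha G$. Second, in a right artinian group algebra, two minimal choices produce elements $x$ and $y$ with
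\[
yhx = yx \neq 0 \qquad \text{for all } h \in H.
\]
Since $x$ and $y$ have finite support, $H$ is finite.

Some words on attribution are in order. The easy implication is proved as in \cite{NOP}, and the plan of descending to a group and a field also comes from there. Extending one-sided ideals along a free module is a standard device. The prime field arises as it does for characteristically simple abelian groups. The finiteness of $H$ is Connell's theorem for fields. It was extended to perfect group rings by G. Renault \cite{R} and S. M. Woods \cite{W}, with a simplified proof by J. M. Goursaud \cite{Go}, to Hopf algebras by C.-H. Liu and J. J. Zhang \cite{LZ}, and to group modules by M. T. Ko\c{s}an and J. \v{Z}emli\v{c}ka \cite{KZ}. Our proof of it is modelled on the classical fact that an indecomposable projective module over a symmetric algebra has isomorphic top and socle; the element $x$ stands in for a primitive idempotent. We have not seen this argument in print, but we have not compared it with all of the proofs just cited and claim no priority for it. No result from these papers is used below.

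Section \ref{prelim} contains three short propositions on rings, the first of which is the finiteness argument. The theorems are proved in Section \ref{groupoid}. Section \ref{example}, which is not needed for the proofs, shows that Theorem \ref{Main} fails for general unital partial actions.

\section{Preliminaries on Group Algebras and Rings}\label{prelim}

The following proposition is the heart of the proof.

\begin{prop}[Connell]\label{Connell}
Let $K$ be a field and $H$ a group. If $K[H]$ is right artinian, then $H$ is finite.
\end{prop}

\begin{proof}
Put $T = K[H]$, and let $\varepsilon : T \to K$ be the ring homomorphism that sums the coefficients. Among the $x \in T$ with $\varepsilon(x) = 1$, choose one with $xT$ minimal. Among the non-zero $y \in Tx$, choose one with $yT$ minimal. Then
\begin{equation}\label{nonzero}
ya \neq 0 \quad \text{whenever } \varepsilon(a) = 1.
\end{equation}
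Indeed, $xaT = xT$ by the choice of $x$. Since $y \in Tx$, this gives $yaT = yT \neq \{0\}$.

Take $h \in H$ and put $z = y(h-1)x \in Tx \cap yT$. If $z \neq 0$, then $zT = yT$ by the choice of $y$, so $y = zt$ for some $t \in T$. This says that $y(1 - (h-1)xt) = 0$, contrary to \eqref{nonzero}. Hence $yhx = yx$ for every $h \in H$.

By \eqref{nonzero}, we may fix an element $g \in \supp(yx)$. For every $h \in H$ we get $g \in \supp(yhx) \subseteq \supp(y)\, h \supp(x)$. Thus $H$ is contained in the finite set $\supp(y)^{-1} g \supp(x)^{-1}$.
\end{proof}

The other two facts are standard. We include their proofs because $R$ need not be associative.

\begin{prop}\label{finitelymany}
A right artinian ring $R$ has only finitely many ideals of the form $Ru$ with $u$ a central idempotent.
\end{prop}

\begin{proof}
Call an ideal indecomposable if it is not the direct sum of two non-zero ideals of $R$. Every ideal is a finite sum of indecomposable ones, since a minimal counterexample would split into two smaller ideals. Write $R = A_1 + \cdots + A_n$ in this way. For a central idempotent $u$, each $A_i$ is the direct sum of the ideals $A_i u$ and $\{ a - au \mid a \in A_i \}$, so $A_i u$ is $\{0\}$ or $A_i$. Hence $Ru$ is the sum of some of the $A_i$.
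\end{proof}

\begin{prop}\label{central}
If an ideal $I$ of an alternative ring $R$ has an identity element $u$, then $u$ is central in $R$.
\end{prop}

\begin{proof}
Linearizing the alternative laws shows that the associator changes sign when two arguments are interchanged. Take $r,s \in R$. For $i \in I$ we have $(u,i,r) = ir - ir = 0$. So an associator vanishes if one argument is $u$ and another lies in $I$. Therefore
\[
(r,u,s) = (ru,u,s) + (r,u,us) = 0,
\]
where the first equality follows from $(ru)u = ru$ and $u(us) = us$. Thus all associators containing $u$ vanish, and $ur = (ur)u = u(ru) = ru$.
\end{proof}

\section{Partial Skew Groupoid Rings}\label{groupoid}

In this section $\alpha$ is a centrally unital partial action of $G$ on $R$, and $S = R \star_\alpha G$. We work with right ideals and obtain the left-hand statements at the end.

\begin{prop}\label{if}
If $R$ is right artinian and only finitely many $R_g$ are non-zero, then $S$ is right artinian.
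\end{prop}

\begin{proof}
Let $t = \sum_e t_e \in R$, where $t_e \in R_e$, operate on $S$ as right multiplication by $\sum_e t_e \delta_e$. By \eqref{product} and (P4), it sends $\alpha_g(b)\delta_g$ to $\alpha_g(bt)\delta_g$. So, as an abelian group with operators, $S$ is isomorphic to the direct sum of the finitely many non-zero right ideals $R_{g^{-1}}$ of $R$. The descending chain condition on stable subgroups passes to finite direct sums, and every right ideal of $S$ is stable.
\end{proof}

\begin{prop}\label{hat}
For each right ideal $I$ of $R$, the set $\widehat{I} = \bigoplus_{g} (I \cap R_g)\delta_g$ is a right ideal of $S$. If $S$ is right artinian, then so is $R$.
\end{prop}

\begin{proof}
Take $r = \alpha_g(b) \in I \cap R_g$ and $t \in R_l$. Since $1_{g^{-1}}$ is central, $bt = b(1_{g^{-1}}t)$. So the coefficient in \eqref{product} equals $r\,\alpha_g(1_{g^{-1}}t)$, which lies in $I$. This proves the first claim. Every $r \in R$ equals $\sum_{e \in \ob(G)} r1_e$, so $I = \bigoplus_e (I \cap R_e)$. Hence the inclusion-preserving map $I \mapsto \widehat{I}$ is injective, which proves the second claim.
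\end{proof}

\begin{defi}
A \emph{local ideal} is a non-zero ideal $A$ of $R$ that is contained in $R_e$ for some object $e$, necessarily unique. Its \emph{stabilizer} is
\[
H_A = \{ h \in \mor(G) \mid d(h) = c(h) = e,\ A \subseteq R_{h^{-1}},\ \alpha_h(A) = A \}.
\]
By (P1)--(P3), this is a group, and it acts on $A$.
\end{defi}

\begin{prop}\label{stabilizer}
Suppose that $R$ is right artinian and that $R_g \neq \{0\}$ for infinitely many $g$. Then there is a local ideal $A$ such that $H_A$ is infinite and the additive group of $A$ is a vector space over a prime field.
\end{prop}

\begin{proof}
Since $R_g = R1_g$, Proposition \ref{finitelymany} gives an infinite set $X$ of morphisms on which the pair $(R_{g^{-1}},R_g)$ is constant and non-zero. By (P4), all members of $X$ have the same domain and the same codomain. Fix $l \in X$. For each $g \in X$, the composite $\alpha_g \alpha_{l^{-1}}$ maps $R_l$ onto $R_l$, so $gl^{-1} \in H_{R_l}$ by (P2) and (P3). Thus $R_l$ has an infinite stabilizer.

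Let $A$ be minimal among the local ideals with infinite stabilizer. For a prime $p$, the image and the kernel of multiplication by $p$ on $A$ are ideals of $R$ that are preserved by $H_A$. Each is therefore $\{0\}$ or $A$. So either some prime annihilates $A$, or every prime acts bijectively on $A$. In the first case $A$ is a vector space over some ${\mathbb F}_p$, and in the second over $\Q$.
\end{proof}

\begin{prop}\label{transfer}
Let $A$ be a local ideal whose additive group is a vector space over a prime field $K$. If $S$ is right artinian, then so is $K[H_A]$.
\end{prop}

\begin{proof}
Put $H = H_A$ and let $A \subseteq R_e$. Additive maps between $K$-vector spaces are linear, because $K$ is a prime field. In particular each $A \cap R_g = A1_g$ is a subspace of $A$, so the right ideal
\[
\widehat{A} = \bigoplus_{c(g) = e} (A \cap R_g)\delta_g
\]
of $S$ is a $K$-vector space. It is non-zero, as it contains $A\delta_e$. For $h \in H$ and $a = \alpha_g(b) \in A \cap R_g$, put
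\[
h \cdot a\delta_g = \alpha_h(a)\delta_{hg} = \alpha_{hg}(b)\delta_{hg}.
\]
By (P1)--(P3), this makes $\widehat{A}$ a left $K[H]$-module. The group $H$ permutes the summands according to its free action $g \mapsto hg$ on their indices. Choosing one summand from each orbit, and a $K$-basis of each chosen summand, we see that $\widehat{A}$ is a \emph{free} $K[H]$-module.

Right multiplications by elements of $S$ are $K[H]$-linear on $\widehat{A}$. Indeed, they are additive, and for $t \in R_l$ and $(g,l) \in G^2$ we get from \eqref{product} and (P3) that
\[
h \cdot \big( (a\delta_g)(t\delta_l) \big)
= \alpha_h(\alpha_g(bt))\delta_{hgl}
= \alpha_{hg}(bt)\delta_{hgl}
= (h \cdot a\delta_g)(t\delta_l).
\]
If $(g,l) \notin G^2$, then both ends are zero.

Consequently $J\widehat{A}$ is a right ideal of $S$ for every right ideal $J$ of $K[H]$. It consists of the elements whose coordinates in a $K[H]$-basis of $\widehat{A}$ all lie in $J$. So the inclusion-preserving map $J \mapsto J\widehat{A}$ is injective, and $K[H]$ is right artinian.
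\end{proof}

\subsection*{Proof of Theorem \ref{Main}}
Proposition \ref{if} gives one implication on the right. Conversely, let $S$ be right artinian. Then $R$ is right artinian by Proposition \ref{hat}. If infinitely many $R_g$ were non-zero, Propositions \ref{stabilizer} and \ref{transfer} would give a right artinian group algebra of an infinite group, contradicting Proposition \ref{Connell}.

For the left-hand statement, note that $\alpha$ is also a centrally unital partial action on the opposite ring $R^{\mathrm{op}}$. The additive bijection
\[
\varphi : S \to R^{\mathrm{op}} \star_\alpha G, \qquad
\varphi(\alpha_g(b)\delta_g) = b\delta_{g^{-1}},
\]
reverses products. Indeed, for $(g,l) \in G^2$, $b \in R_{g^{-1}}$ and $t \in R_l$, both $\varphi\big((\alpha_g(b)\delta_g)(t\delta_l)\big)$ and $\varphi(t\delta_l)\,\varphi(\alpha_g(b)\delta_g)$ equal $\alpha_{l^{-1}}(bt)\delta_{(gl)^{-1}}$, with $bt$ computed in $R$. For other pairs $(g,l)$ both are zero. So $S$ is left artinian exactly when $R^{\mathrm{op}} \star_\alpha G$ is right artinian, and the case already proved applies. \qed

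\subsection*{Proof of Theorem \ref{Global}}
Comparing domains in $\alpha_g\alpha_{g^{-1}} = \alpha_{c(g)}$ gives $R_g = R_{c(g)}$. By (P4), this ideal is a direct factor of $R$, so its identity element is central in $R$. Now apply Theorem \ref{Main}. \qed

\subsection*{Proof of Theorem \ref{Alternative}}
The action is centrally unital by Proposition \ref{central}, so Theorem \ref{Main} applies. \qed

\medskip

Theorem \ref{Park} is the case of Theorem \ref{Global} in which $G$ has one object and $R$ is associative.

\section{Unital Actions with Non-Central Identities}\label{example}

The word ``centrally'' cannot be removed from Theorem \ref{Main}, even for a commutative ring and a group of order two.

\begin{prop}
There is a unital partial action $\alpha$ of the group $G = \{e,g\}$ on a commutative unital ring $R$ such that $R \star_\alpha G$ is left artinian but $R$ is not.
\end{prop}

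\begin{proof}
Let $D = \Q[x,y]$. Make $R = \Q 1 \oplus \Q t \oplus D$ into a commutative $\Q$-algebra with identity $1 \neq 1_D$ by keeping the product of $D$ and setting $t^2 = 0$ and $tf = \partial f/\partial x$ for $f \in D$. Put $R_e = R$ and $R_g = D$, and let $\alpha_g$ interchange $x$ and $y$. This is a unital partial action. The ideals $y^n D$ of $R$ form a strictly descending chain.

Left ideals of $S = R \star_\alpha G$ are $\Q$-subspaces, and $N = D\delta_e \oplus D\delta_g$ is an ideal of codimension two. On $N$, left multiplication by $f\delta_e$ multiplies both coefficients by $f$, and left multiplication by $t\delta_e$ applies $\partial/\partial x$ to both. Conjugating the latter operator by left multiplication by $1_D\delta_g$, which is an involution of $N$, gives $\partial/\partial y$. So every left ideal of $S$ meets $N$ in a submodule of $N \cong D \oplus D$ over the ring of differential operators with polynomial coefficients. The module $D$ is simple, since every non-zero polynomial can be differentiated to a non-zero constant. Hence $N$ has length two, and $S$ is left artinian.
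\end{proof}

In particular, \cite[Proposition 3.4]{NOP}, which is stated for all unital partial actions, needs an additional hypothesis. Proposition \ref{hat} supplies its artinian part in the cases required for Theorems \ref{Global} and \ref{Alternative}.

\end{document}
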